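\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cartesian powers and the Minimal Resolution Conjecture]
{Cartesian powers and the Minimal Resolution Conjecture for canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

The Minimal Resolution Conjecture (MRC) asks whether the graded Betti numbers
of a general finite set of points are as small as its Hilbert function allows.
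Lorenzini \cite{Lo} posed it for points in projective space, where it is false
in general \cite{EPSW}. For points on a fixed embedded variety it was studied by
Musta\c{t}\u{a} \cite{Mu} and by Farkas, Musta\c{t}\u{a} and Popa \cite{FMP},
whose main theorem is that it holds on every canonical curve. We give a short
proof of that theorem. It involves no curve other than the given one, and it
works in every characteristic.

Let $C\subset\PP^{g-1}$ be a canonically embedded smooth nonhyperelliptic curve
over an algebraically closed field, and let $\Gamma\subset C$ be a general set
of $\gamma\geq 7(g-1)$ points. Define $r$ by
$$(2r-3)(g-1)\leq\gamma<(2r-1)(g-1).$$
The Betti diagrams of $\Gamma$ and $C$ differ only in the rows $r-1$ and $r$
\cite{Mu}, and the conjecture concerns these two rows.

\begin{introtheorem}[Farkas--Musta\c{t}\u{a}--Popa]
Every canonical curve satisfies MRC. That is, for all $C$ and $\Gamma$ as above
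and all $i\geq 0$,
$$b_{i+1,r-1}(\Gamma)\cdot b_{i,r}(\Gamma)=0.$$
\end{introtheorem}

We also recover the sharper geometric statement, conjectured by Lazarsfeld and
proved in \cite{FMP}. Let $M$ be the kernel of the evaluation map of the
canonical bundle $\omega$, and let $Q$ be its dual. Write $C_a-C_b$ for the set
of line bundles $\OO_C(E-D)$, with $E$ and $D$ effective of degrees $a$ and $b$.

\begin{introtheorem}[Farkas--Musta\c{t}\u{a}--Popa]
If $C$ is nonhyperelliptic and $0\leq i\leq g-1$, then $\wedge^iQ$ has a theta
divisor, and it is the reduced divisor
$C_{g-1-i}-C_i\subset\Pic^{g-1-2i}(C)$.
\end{introtheorem}

The case $i=1$ is due to Paranjape and Ramanan \cite{PR}. For higher $i$, the
argument in \cite{FMP} first treats a general curve, by specializing it to a
hyperelliptic one. It reaches the remaining curves by showing that two divisors
on $\mathcal M_{g,g+1}$ coincide. One class is computed by
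Grothendieck--Riemann--Roch, and the other by limit linear series, admissible
covers and test curves. Severi varieties and the Satake compactification are
then needed to pass from classes to divisors. We know of no other proof that
covers all curves. See \cite{B2} for the place of the result in the theory of
theta divisors, and \cite{FL} for MRC in other embeddings of general curves.

Our strategy is as follows. The point is to show that
$H^0(\wedge^iM\otimes\eta)=0$ for a general line bundle $\eta$ of degree
$g-1+2i$. Such an $\eta$ stays nonspecial after subtracting \emph{any} $i$
points, so the spaces $H^0(\eta(-x_1-\cdots-x_i))$ form a vector bundle $F$ of
rank $i$ on $C^i$. Serre duality and the formula
$\wedge^{i-1}F\simeq F^*\otimes\det F$ show that $H^0(\wedge^iM\otimes\eta)^*$
is a quotient of
$$H^i\bigl(C^i,F^{\otimes(i-1)}\otimes\eta^{\boxtimes i}\bigr).$$
This is $H^i$ of a line bundle on $C^i\times C^{i-1}$ which has no higher direct
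images under either projection. It is therefore also $H^i$ of a sheaf on
$C^{i-1}$, and it vanishes because $\dim C^{i-1}<i$.

The tools come from work on syzygies of curves of large degree. Describing
Koszul cycles by tautological bundles is Voisin's method \cite{V}, applied to
symmetric powers of a curve by Ein and Lazarsfeld \cite{EL} and to Cartesian
powers by Rathmann \cite{Rat}. Agostini \cite{Ag} uses the same determinant
formula for a kernel bundle of rank $i$ on the $i$-th symmetric power. The
closest precedent is the effective gonality theorem of Niu and Park \cite{NP}
(see also \cite[\S2]{P}). They combine Serre duality and the determinant formula
with the two projections of a product of symmetric powers, a device related on
$\PP^1$ to Hermite reciprocity (cf.\ \cite{RS}). Their theorem gives
$K_{p,1}(C,B;L)=0$ when $B$ is $p$-very ample and
$h^1(L\otimes B^{-1})\leq h^0(B)-p-2$. It does not apply to our case
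$(B,L,p)=(\eta,\omega,i-1)$, where the inequality would read $2i\leq i-1$. What
we add is the observation that in this case the device yields the vanishing for
reasons of dimension alone. Working with tensor powers then reduces all the
cohomological input to standard facts, and no result of the papers just
mentioned is used.

Section 1 translates MRC into a statement about $\wedge^iM$. Section 2 contains
the vanishing argument and completes the proof of the first theorem. Section 3,
which is not needed for MRC, identifies the theta divisor.

\section{\bf A cohomological formulation of the Minimal Resolution Conjecture}

\subsection*{\bf Notations and conventions}
The ground field $k$ is algebraically closed, of any characteristic, and $C$ is
a smooth connected projective curve of genus $g\geq2$. Its Cartesian and
symmetric powers are $C^n$ and $C_n$; both are a point when $n=0$. For a line
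bundle $L$ on $C$ we put
$L^{\boxtimes n}=\pr_1^*L\otimes\cdots\otimes\pr_n^*L$ on $C^n$.

Let $V=H^0(\omega)$ and $M=\ker(V\otimes\OO_C\to\omega)$. The fiber of $M$ at
$x$ is $H^0(\omega(-x))$, and there are exact sequences
\begin{equation}\label{wedge}
0\longrightarrow\wedge^pM\longrightarrow\wedge^pV\otimes\OO_C\longrightarrow
\wedge^{p-1}M\otimes\omega\longrightarrow0.
\end{equation}
Since $M$ has rank $g-1$ and slope $-2$, Riemann--Roch gives
\begin{equation}\label{chi}
\chi(\wedge^iM\otimes\eta)=\binom{g-1}{i}(s-2i)
\qquad\text{for }\eta\in\Pic^{g-1+s}(C).
\end{equation}

Besides Serre duality and the K\"unneth formula, we use cohomology and base
change \cite[III.12]{H}, combined with the Leray spectral sequence, in the
following form.

\begin{quote}
(BC) Let $X$ and $T$ be projective varieties, $f\colon X\times T\to T$ the
projection, and $\cL$ a line bundle with no higher cohomology on any fiber of
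$f$. Then $R^jf_*\cL=0$ for $j>0$, and $f_*\cL$ is a vector bundle with fibers
$H^0(\cL|_{X\times\{t\}})$. In particular
$H^j(X\times T,\cL)\simeq H^j(T,f_*\cL)$ for all $j$.
\end{quote}

\subsection*{\bf The last two rows of the Betti diagram}
Suppose that $C\subset\PP^{g-1}$ is a canonical curve, and let $S=\Sym V$. For a
graded $S$-module $N$, the Betti number $b_{p,q}(N)=\dim\Tor_p^S(N,k)_{p+q}$ is
the dimension of the middle homology of the Koszul complex
$$\wedge^{p+1}V\otimes N_{q-1}\longrightarrow\wedge^pV\otimes N_q
\longrightarrow\wedge^{p-1}V\otimes N_{q+1}.$$
For a subscheme $Z\subset\PP^{g-1}$ we write $b_{p,q}(Z)=b_{p,q}(S/I_Z)$.

Max Noether's theorem states that $S/I_C=\bigoplus_{q\geq0}H^0(\omega^q)$ (see
\cite{SD} for arbitrary characteristic). Together with $H^1(\omega^2)=0$ and
$H^1(\omega)\neq0$, it shows that $I_C$ has regularity $4$. Hence
$b_{p,q}(C)=0$ for $q\geq4$.

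The Hilbert polynomial of $C$ is $P_C(t)=(2t-1)(g-1)$. Given
$\gamma\geq P_C(4)=7(g-1)$, define integers $r\geq5$ and $1\leq s\leq2g-2$ by
\begin{equation}\label{rs}
P_C(r-1)\leq\gamma<P_C(r),\qquad s=P_C(r)-\gamma.
\end{equation}

\begin{definition}[\cite{FMP}]
The canonical curve $C$ \emph{satisfies MRC} if, for every $\gamma\geq P_C(4)$,
a general set $\Gamma\subset C$ of $\gamma$ points has
$b_{i+1,r-1}(\Gamma)\cdot b_{i,r}(\Gamma)=0$ for all $i\geq0$.
\end{definition}

To a set $\Gamma$ of $\gamma$ points we attach the line bundle
$\eta=\omega^r(-\Gamma)$, of degree $g-1+s$. The next formulas are standard
Koszul cohomology and appear in \cite[\S1]{FMP}. We include the proof.

\begin{proposition}\label{betti}
If $H^0(\eta\otimes\omega^{-1})=H^1(\eta)=0$, then for all $i\geq0$
$$b_{i+1,r-1}(\Gamma)=h^0(\wedge^iM\otimes\eta),\qquad
b_{i,r}(\Gamma)=h^1(\wedge^iM\otimes\eta).$$
\end{proposition}

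\begin{proof}
Let $N=I_\Gamma/I_C=\bigoplus_qH^0(\omega^q(-\Gamma))$. The $\Tor$ sequence of
$0\to N\to S/I_C\to S/I_\Gamma\to0$ gives
$b_{p,q}(\Gamma)=b_{p-1,q+1}(N)$ for $q\geq4$. The numbers to be computed are
thus $b_{i,r}(N)$ and $b_{i-1,r+1}(N)$.

By \eqref{wedge}, the space of Koszul cycles in $\wedge^pV\otimes N_q$ is
$H^0(\wedge^pM\otimes\omega^q(-\Gamma))$. Since $N_{r-1}=0$, this gives the
first formula. It also shows that $b_{i-1,r+1}(N)$ is the dimension of the
cokernel of
$$\wedge^iV\otimes H^0(\eta)\longrightarrow
H^0(\wedge^{i-1}M\otimes\omega\otimes\eta).$$
By \eqref{wedge} and $H^1(\eta)=0$, the cokernel is
$H^1(\wedge^iM\otimes\eta)$.
\end{proof}

\section{\bf Cartesian powers and MRC for canonical curves}

We prove the main theorem in the following explicit form.

\begin{theorem}\label{main}
Let $C$ be a canonical curve, let $\Gamma\subset C$ be a general set of
$\gamma\geq7(g-1)$ points, and let $r,s$ be as in \eqref{rs}. Then for all
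$i\geq0$
\begin{align*}
b_{i+1,r-1}(\Gamma)&=\binom{g-1}{i}\max\{s-2i,0\},\\
b_{i,r}(\Gamma)&=\binom{g-1}{i}\max\{2i-s,0\}.
\end{align*}
In particular, $C$ satisfies MRC.
\end{theorem}

It rests on a vanishing statement which holds on every curve, hyperelliptic or
not.

\begin{proposition}\label{vanishing}
Let $0\leq i\leq g-1$, and let $\eta$ be a line bundle of degree $g-1+2i$ such
that
\begin{equation}\tag{$*_i$}
H^1(\eta(-D))=0\quad\text{for every effective divisor $D$ of degree $i$.}
\end{equation}
Then $H^0(\wedge^iM\otimes\eta)=H^1(\wedge^iM\otimes\eta)=0$.
\end{proposition}

\begin{remark}\label{general}
Put $\xi=\omega\otimes\eta^{-1}$. By Serre duality, $(*_i)$ fails exactly when
$H^0(\xi(D))\neq0$ for some $D\in C_i$, that is, when
$\xi\in C_{g-1-i}-C_i$. This set is the image of a projective variety of
dimension $g-1$. Hence $(*_i)$ holds on a dense open subset of
$\Pic^{g-1+2i}(C)$.
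\end{remark}

\subsection*{\bf A vector bundle on $C^i$}
Fix $i\geq1$ and $\eta$ as in Proposition \ref{vanishing}. Note that
$H^1(\eta(-D))=0$ also for effective $D$ of degree less than $i$. Let
$(x_0,x_1,\dots,x_i)$ be the coordinates on $C\times C^i$, and let $\pi$ be the
projection to $C^i$. We write $\Delta_{ab}$ for the divisor $\{x_a=x_b\}$, on
either space, and we put $\Delta=\sum_{1\leq a<b\leq i}\Delta_{ab}$. For
$0\leq j\leq i$ let
$$F_j=\pi_*\bigl(\pr_0^*\eta\,(-\Delta_{01}-\cdots-\Delta_{0j})\bigr).$$
By (BC), this is a vector bundle of rank $2i-j$ with fibers
$H^0(\eta(-x_1-\cdots-x_j))$. Set $F=F_i$, which has rank $i$.

\begin{lemma}\label{key}
{\rm (i)} $\det F^*\simeq\eta^{\boxtimes i}(-\Delta)$.

{\rm (ii)} $H^i\bigl(C^i,F^{\otimes(i-1)}\otimes\eta^{\boxtimes i}\bigr)=0$.
\end{lemma}

\begin{proof}
(i) Restriction to $\Delta_{0j}\simeq C^i$ gives sequences
$$0\longrightarrow F_j\longrightarrow F_{j-1}\longrightarrow
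\pr_j^*\eta\,(-\Delta_{1j}-\cdots-\Delta_{j-1,j})\longrightarrow0,$$
exact on the right because $R^1\pi_*$ vanishes by (BC). The bundle $F_0$ is
trivial, so the claim follows by taking determinants.

(ii) On $C^i\times C^{i-1}$, with coordinates
$(x_1,\dots,x_i;y_1,\dots,y_{i-1})$ and projections $u$ to $C^i$ and $v$ to
$C^{i-1}$, consider the line bundle
$$\cL=\bigl(\eta^{\boxtimes i}\boxtimes\eta^{\boxtimes(i-1)}\bigr)
\Bigl(-\sum_{a=1}^{i}\sum_{b=1}^{i-1}\{x_a=y_b\}\Bigr).$$
Its restrictions to the fibers of $u$ and of $v$ are, respectively,
$$\eta(-x_1-\cdots-x_i)^{\boxtimes(i-1)}\qquad\text{and}\qquad
\eta(-y_1-\cdots-y_{i-1})^{\boxtimes i}.$$
By $(*_i)$ and the K\"unneth formula these have no higher cohomology, so (BC)
applies to both projections. Multiplying sections in the separate variables
$y_b$ defines a map $F^{\otimes(i-1)}\otimes\eta^{\boxtimes i}\to u_*\cL$, which
by K\"unneth is an isomorphism on every fiber. Therefore
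$$H^i\bigl(C^i,F^{\otimes(i-1)}\otimes\eta^{\boxtimes i}\bigr)\simeq
H^i(C^i\times C^{i-1},\cL)\simeq H^i(C^{i-1},v_*\cL).$$
The last group is zero, since $\dim C^{i-1}<i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
By \eqref{chi} the two groups have the same dimension. This settles the case
$i=0$, and for $i\geq1$ it suffices to treat $H^0$.

Since $F$ has rank $i$, Lemma \ref{key}(i) gives a surjection
$$F^{\otimes(i-1)}\otimes\eta^{\boxtimes i}\twoheadrightarrow
\wedge^{i-1}F\otimes\eta^{\boxtimes i}\simeq
F^*\otimes\det F\otimes\eta^{\boxtimes i}\simeq F^*(\Delta).$$
The functor $H^i$ is right exact on $C^i$, so $H^i(C^i,F^*(\Delta))=0$ by Lemma
\ref{key}(ii). By Serre duality,
$H^0(C^i,F\otimes\omega^{\boxtimes i}(-\Delta))=0$. By the projection formula,
this says that
\begin{equation}\label{diagonals}
H^0\Bigl(C\times C^i,\ \bigl(\eta\boxtimes\omega^{\boxtimes i}\bigr)
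\bigl(-\textstyle\sum_{0\leq a<b\leq i}\Delta_{ab}\bigr)\Bigr)=0.
\end{equation}

Antisymmetrization $\wedge^iV\to V^{\otimes i}$ is injective in every
characteristic. We thus have an injection
\begin{align*}
\wedge^iV\otimes H^0(\eta)&\hookrightarrow
H^0(C\times C^i,\eta\boxtimes\omega^{\boxtimes i}),\\
(w_1\wedge\cdots\wedge w_i)\otimes t&\mapsto
t(x_0)\det\bigl(w_a(x_b)\bigr)_{1\leq a,b\leq i}.
\end{align*}
Let $\sigma\in H^0(\wedge^iM\otimes\eta)\subseteq\wedge^iV\otimes H^0(\eta)$, and
let $\tilde\sigma$ be its image. For each fixed $x_0$, the section
$\tilde\sigma(x_0,\,\cdot\,)$ is a linear combination of determinants
$\det(w_a(x_b))$ with all $w_a$ in $H^0(\omega(-x_0))$, the fiber of $M$ at
$x_0$. Such a determinant has a zero column if some $x_b$ equals $x_0$, and two
equal columns if two of $x_1,\dots,x_i$ coincide. So $\tilde\sigma$ vanishes on
each of the distinct prime divisors $\Delta_{ab}$, $0\leq a<b\leq i$. By
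\eqref{diagonals} we get $\tilde\sigma=0$, and hence $\sigma=0$.
\end{proof}

\subsection*{\bf Proof of the main result}
It remains to pass from degree $g-1+2i$ to degree $g-1+s$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a point $x\in C$, and let $\eta\in\Pic^{g-1+s}(C)$ be general. For each
$0\leq i\leq g-1$, the line bundle $\eta((2i-s)x)$ satisfies $(*_i)$ by Remark
\ref{general}, so its tensor product with $\wedge^iM$ has no cohomology.
Subtracting points preserves the vanishing of $H^0$, and adding points preserves
that of $H^1$. Thus
$$H^0(\wedge^iM\otimes\eta)=0\ \text{ if }s\leq2i,\qquad
H^1(\wedge^iM\otimes\eta)=0\ \text{ if }s\geq2i.$$
For $i\geq g$ we have $\wedge^iM=0$. Moreover
$H^0(\eta\otimes\omega^{-1})=H^1(\eta)=0$, because these are general line
bundles of degrees at most $g-1$ and at least $g$, respectively.

Since $\gamma\geq g$, the map $C^\gamma\to\Pic^{g-1+s}(C)$ sending $\Gamma$ to
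$\omega^r(-\Gamma)$ is surjective. Hence all of the above holds for
$\eta=\omega^r(-\Gamma)$ when $\Gamma$ is general. Proposition \ref{betti} and
\eqref{chi} now give the stated Betti numbers.
\end{proof}

\begin{remark}
Let $L$ be any line bundle of degree $2g$, with kernel bundle $M_L$, and let
$1\leq i\leq g-1$. For general $\eta$ of degree $g-1+2i$, the line bundle
$\eta'=\eta\otimes\omega\otimes L^{-1}$ has degree $g-1+2(i-1)$ and satisfies
$(*_{i-1})$. We may therefore replace $\eta^{\boxtimes i}$ by
$(\eta')^{\boxtimes i}$ in Lemma \ref{key}(ii) and its proof. This gives
\eqref{diagonals} with $L$ in place of $\omega$, and so
$H^0(\wedge^iM_L\otimes\eta)=0$. Beauville \cite{B1} proved this for general $L$
on a nonhyperelliptic curve.
\end{remark}

\section{\bf The theta divisor of $\wedge^iQ$}

Let $0\leq i\leq g-1$ and $Q=M^*$. On $\Pic^{g-1-2i}(C)$, the cohomology of
$\wedge^iQ\otimes\xi$ is computed by a map between two vector bundles of equal
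rank. The zero scheme of its determinant is denoted $\Theta_{\wedge^iQ}$, and is
supported on $\{\xi\mid H^0(\wedge^iQ\otimes\xi)\neq0\}$. As for any vector
bundle of integral slope, if this scheme is not the whole Picard variety, then
it is a divisor whose class is the rank of the bundle times the principal
polarization $\theta$ \cite{Ray}. We take classes in $\ell$-adic cohomology,
with $\ell$ invertible in $k$.

\begin{theorem}\label{theta}
The scheme $\Theta_{\wedge^iQ}$ is a divisor with support $C_{g-1-i}-C_i$. If
$C$ is nonhyperelliptic, this divisor is reduced.
\end{theorem}

As in \cite{FMP}, the multiplicity is read off from two classical properties of
the difference map
$$\phi\colon C_{g-1-i}\times C_i\longrightarrow\Pic^{g-1-2i}(C),\qquad
(E,D)\longmapsto\OO_C(E-D).$$

\begin{lemma}\label{difference}
{\rm (i)} $\phi_*[C_{g-1-i}\times C_i]=\binom{g-1}{i}\theta$.

{\rm (ii)} If $C$ is nonhyperelliptic, then $\phi$ is birational onto its image.
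\end{lemma}

\begin{proof}[Proof of Theorem \ref{theta}]
Write $Z=C_{g-1-i}-C_i$. The space $H^0(\wedge^iQ\otimes\xi)$ is dual to
$H^1(\wedge^iM\otimes\omega\otimes\xi^{-1})$. By Proposition \ref{vanishing} and
Remark \ref{general}, it vanishes when $\xi\notin Z$.

Conversely, given $D\in C_i$, choose linearly independent forms
$w_1,\dots,w_{g-i}\in H^0(\omega(-D))$. The second map in \eqref{wedge} sends
their wedge product to
$$\sum_j(-1)^{j-1}\,w_1\wedge\cdots\wedge\widehat{w_j}\wedge\cdots\wedge w_{g-i}
\otimes w_j.$$
This is a nonzero section of $\wedge^{g-1-i}M\otimes\omega\simeq\wedge^iQ$
vanishing along $D$. Hence $H^0(\wedge^iQ\otimes\OO_C(E-D))\neq0$ for every
effective $E$, and the support is exactly $Z$.

As $Z$ is irreducible, $\Theta_{\wedge^iQ}=mZ$ for some $m\geq1$. If $C$ is
nonhyperelliptic, Lemma \ref{difference} gives
$[Z]=\binom{g-1}{i}\theta=[\Theta_{\wedge^iQ}]$, so $m=1$.
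\end{proof}

We finish by proving the lemma in arbitrary characteristic. Part (i) follows the
idea in \cite{FMP}, and the dimension estimate in part (ii) is a case of
Martens' theorem.

\begin{proof}[Proof of Lemma \ref{difference}]
(i) Use a base point to embed $C$ in its Jacobian $J$ and to identify each
$\Pic^d(C)$ with $J$. For any choice of signs, the map
$$C^{g-1}\longrightarrow J,\qquad
(x_1,\dots,x_{g-1})\longmapsto\pm x_1\pm\cdots\pm x_{g-1}$$
pushes the fundamental class forward to the Pontryagin product of the classes
$[\pm C]$. This product does not depend on the signs, because $-1$ acts
trivially on the even cohomology of $J$. With all signs positive, the map has
degree $(g-1)!$ onto a theta divisor, so the product is $(g-1)!\,\theta$. With
$i$ negative signs, the map is $\phi$ composed with a finite map of degree
$(g-1-i)!\,i!$. The formula follows.

(ii) Consider any difference map $C_a\times C_b\to\Pic^{a-b}(C)$ at a pair
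$(A,B)$ with disjoint supports. Up to a sign on the second factor, its
codifferential is the restriction map $H^0(\omega)\to H^0(\omega|_{A+B})$. By
Riemann--Roch, the kernel of its differential has dimension $\dim|A+B|$. In
particular $\phi$ is unramified at a general point, and it suffices to show that
it is generically injective.

For $1\leq d\leq g-1$, let $R_d\subset C_d\times C_d$ be the set of linearly
equivalent pairs $(A,B)$ with disjoint supports. We claim that
$\dim R_d\leq d-1$. Since $R_d$ is open in a fiber of a difference map, its
dimension at $(A,B)$ is at most $\dim|A+B|$. If $A+B$ is nonspecial, this equals
$2d-g\leq d-1$. On a nonhyperelliptic curve, Clifford's theorem
\cite[IV.5.4]{H} gives $2\dim|G|<\deg G$ for every effective special divisor $G$
which is neither zero nor canonical. So the bound holds unless $A+B$ is
canonical. In that case $\OO_C(A)$ is one of the finitely many square roots of
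$\omega$. Each of these accounts for a set of pairs of dimension at most
$2\dim|A|<d$, by Clifford's theorem again. This proves the claim.

Removing common points, we deduce that the pairs of distinct, linearly
equivalent effective divisors of degree $g-1$ form a set $R$ of dimension at
most $\max_d\,\{(d-1)+(g-1-d)\}=g-2$. Now let $(E,D)$ be general, and suppose
that $\phi(E,D)=\phi(E',D')$. Then $E+D'\sim E'+D$. A pair $(A,B)\in R$
satisfies $A\geq E$ and $B\geq D$ for only finitely many $(E,D)$, while $(E,D)$
varies in dimension $g-1$. Hence $(E+D',E'+D)\notin R$, which means that
$E+D'=E'+D$. Since $E$ and $D$ have disjoint supports, $E'=E$ and $D'=D$.
\end{proof}

\end{document}
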